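\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\mR{\mathbb R}\def\mT{\mathbb T}\def\mZ{\mathbb Z}
\def\bE{\mathbf E}\def\bP{\mathbf P}\def\1{\mathbf 1}
\def\dif{\mathrm d}\def\e{\mathrm e}\def\p{\partial}\def\eps{\varepsilon}
\def\leq{\leqslant}\def\geq{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness for non-uniformly elliptic planar diffusions]{Sharp conditions for uniqueness in law of non-uniformly elliptic diffusions in the plane}
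\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far uniform ellipticity can be relaxed in Krylov's uniqueness theorem for planar stochastic differential equations with Borel coefficients. For divergence free diffusion matrices with eigenvalues $\lambda\leq\mu$, the conditions $\lambda^{-1}\in L^{p_0}_{loc}$ and $\mu\in L^{p_1}_{loc}$ guarantee uniqueness in law if and only if $\frac1{p_0}+\frac3{p_1}\leq1$. If such a matrix is locally bounded and non-zero almost everywhere, no ellipticity is needed. For general matrices, the necessary and sufficient condition is of Osgood type and concerns the modulus of integrability of $\mu/\lambda$. Uniqueness is understood among solutions which spend no time in null sets, a restriction that is void for invertible coefficients. The counterexamples have two solutions from every starting point.
\end{abstract}

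\maketitle

\section{Introduction}

Let $W$ be a standard Brownian motion in $\mR^d$ and let $\sigma:\mR^d\to\mR^{d\times d}$ be Borel. We study the equation
\begin{align}\label{SDE}
\dif X_t=\sqrt2\,\sigma(X_t)\dif W_t .
\end{align}
Put $a:=\sigma\sigma^*$ and
$$
\lambda(x):=\min_{|\xi|=1}\xi\cdot a(x)\xi,\qquad \mu(x):=\max_{|\xi|=1}\xi\cdot a(x)\xi,\qquad K:=\mu/\lambda .
$$
If $\lambda^{-1}$ and $\mu$ are bounded, Krylov \cite{Kr69} proved that \eqref{SDE} has a weak solution, and that its law is unique when $d\leq2$ (see also \cite[Section 7.3]{SV}). For $d\geq3$ uniqueness fails, as shown by Nadirashvili \cite{Na} and Safonov \cite{Sa}. For $d=1$ the degenerate case was settled by Engelbert and Schmidt \cite{ES}. This leaves the degenerate planar case.

\medskip

Existence survives under integrability assumptions on $\lambda^{-1}$ and $\mu$ (see \cite{RS}). Building on the regularity theory of Trudinger \cite{Tr} and of Bella and Sch\"affner \cite{BS}, Zhang \cite{Zh} constructed weak solutions when $\lambda^{-1}\in L^{p_0}$, $\mu\in L^{p_1}$, and the divergence and the double divergence of $a$ are controlled. For a divergence free matrix in the plane his assumptions hold if $\frac1{p_0}+\frac1{p_1}<1$, the norms being uniformly local. Lacking uniqueness, he turned to Markov selections, and he left uniqueness open even for an explicit planar system \cite[Example 6.3]{Zh}.

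The uniqueness theorems known to us for an unbounded ratio $K$ require Sobolev regularity or a special form of the coefficient; see for instance \cite{Fi,LL,CJ,BR}. Here we assume neither, and we find the exact conditions on the size of the eigenvalues. From now on $d=2$.

\begin{definition}
A weak solution $X$ of \eqref{SDE}, defined for all $t\geq0$, is called \emph{regular} if $\int_0^\infty\1_N(X_t)\dif t=0$ a.s.\ for each Borel set $N$ of Lebesgue measure zero. We say that \emph{uniqueness holds} if any two regular solutions with the same initial law have the same law.
\end{definition}

The initial law is arbitrary, so every deterministic starting point is included. If $\sigma(x)$ is invertible for every $x$, then all weak solutions are regular (Lemma \ref{LeKr}) and the definition is ordinary uniqueness in law. Without invertibility some restriction is unavoidable, because a solution may rest at a zero of $\sigma$.

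Our first two results use the following assumption, which holds in particular when $\p_ia^{ij}=0$.
\begin{enumerate}
\item[{\bf (H)}] $a\in L^1_{loc}$, and $\p_i\p_ja^{ij}\leq\kappa\tr a$ in the sense of distributions for some constant $\kappa\geq0$.
\end{enumerate}

\begin{theorem}\label{ThA}
Let $p_0,p_1\in[1,\infty]$.
\begin{enumerate}[(i)]
\item Assume {\bf (H)}, $\lambda^{-1}\in L^{p_0}_{loc}$ and $\mu\in L^{p_1}_{loc}$. Then uniqueness holds provided that
\begin{align}\label{PP}
\tfrac1{p_0}+\tfrac3{p_1}\leq1 .
\end{align}
\item If \eqref{PP} fails, there is a periodic, everywhere invertible $\sigma$, smooth outside a closed null set, such that $\p_ia^{ij}=0$, $\lambda^{-1}\in L^{p_0}_{loc}$, $\mu\in L^{p_1}_{loc}$, and \eqref{SDE} has two weak solutions with different laws from every starting point.
\end{enumerate}
\end{theorem}

\begin{remark}
In the range $\frac1{p_0}+\frac1{p_1}<1<\frac1{p_0}+\frac3{p_1}$ the existence theorem of \cite{Zh} applies, but uniqueness can fail. It can fail even when $\lambda$ is bounded below, for every $p_1<3$.
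\end{remark}

At the endpoint $p_1=\infty$ the assumption on $\lambda$ can be dropped. In particular, $a$ may have rank one on a set of positive measure.

\begin{theorem}\label{ThB}
If $a$ is locally bounded, $a\neq0$ a.e.\ and {\bf (H)} is satisfied, then uniqueness holds.
\end{theorem}

We next remove {\bf (H)}. A scalar factor in $a$ only changes the clock, so the relevant quantity is $K$. Let $D_R$ be the disc of radius $R$ about the origin. For $0\leq g\in L^1_{loc}$ define the \emph{modulus of integrability}
\begin{align}\label{Mod}
F_R(g;s):=\sup\Big\{\int_Eg\,\dif x:\ E\subset D_R,\ |E|\leq s\Big\}.
\end{align}
It is a continuous, concave, nondecreasing function of $s$ which vanishes at $0$.

\begin{theorem}\label{ThC}
\begin{enumerate}[(i)]
\item Uniqueness holds if $K\in L^1_{loc}$ and
\begin{align}\label{Osg}
\int_0^1\frac{\dif s}{F_R(K;s)}=\infty\quad\text{for every }R>0 .
\end{align}
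\item Let $\omega$ be concave and increasing on $[0,1]$, with $\omega(0)=0$ and $\int_0^1\dif s/\omega(s)<\infty$. There is a periodic, everywhere invertible $\sigma$, smooth outside a closed null set, such that $\tr a\equiv1$, $F_R(K;s)\leq C_R\,\omega(s)$ for $s\leq1$, and \eqref{SDE} has two weak solutions with different laws from every starting point.
\end{enumerate}
\end{theorem}

\begin{remark}
Exponential integrability of $K$ is thus sufficient, whereas $K\in\bigcap_{p<\infty}L^p_{loc}$ is not (Example \ref{Ex3}). If in (i) the trace of $a$ is bounded above and away from zero, a regular solution exists for every initial law by Lemma \ref{LeSt} and a time change, so the equation is well posed. By \cite{Na}, nothing like (i) is true for $d\geq3$.
\end{remark}

A drift can be added by Girsanov's theorem.

\begin{corollary}\label{Cor}
Let $K\in L^1_{loc}$ and let $\sigma$ be as in Theorem \ref{ThA}(i), \ref{ThB} or \ref{ThC}(i). For any Borel $b:\mR^2\to\mR^2$, regular weak solutions of
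$$
\dif X_t=\sqrt2\,\sigma(X_t)\dif W_t+b(X_t)\dif t
$$
with $\int_0^t|\sigma^{-1}b|^2(X_r)\dif r<\infty$ a.s.\ for all $t$ are determined in law by their initial distribution.
\end{corollary}

Let us describe the method and its sources. The classical proof of uniqueness rests on the planar $W^{2,2}$ estimate (see Talenti \cite{Ta}), which is not available here. We work instead with the matrix valued occupation densities $M,M'$ of two solutions. They are scalar multiples of $a$, so $\det(M-M')\geq0$. On the other hand, after mollification the Fokker--Planck equation forces the integral of this determinant to be negative unless $M=M'$. This is in the spirit of the $H^{-1}$ argument used for scalar coefficients in \cite{BR}. Uniqueness can therefore fail only through concentration of the mixed determinant of $M$ and $M'$, and we give a criterion which excludes this.

We bound determinants by testing with solutions of a Monge--Amp\`ere equation, as in Aleksandrov's estimate and in \cite{Se}. Excluding concentration by a maximal function argument is an idea from the theory of Jacobians \cite{IS}, and divergence conditions like \eqref{Osg} are known to be sharp for mappings of finite distortion \cite{KK}. The counterexamples combine iterated homogenization, as in \cite{Na,Sa}, with the staircase laminates of Faraco \cite{Fa} (see also \cite{AFS}). We run two staircases at once, in such a way that their terminal values are proportional.

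\medskip

The plan is as follows. Section 2 contains the determinant estimate. In Section 3 we prove the comparison principle for Green functions, and in Section 4 we deduce the uniqueness statements. The counterexamples are constructed in Section 5, and Section 6 gives three examples. Two routine lemmas on martingale problems are proved in the appendix.

\medskip

Repeated indices are summed, $A:B:=\tr(AB)$ for symmetric matrices, and $|A|^2:=A:A$. The symbol $D_r(z)$ denotes the disc of radius $r$ about $z$, and $kD$ is the concentric $k$-fold dilate of a disc $D$. We write $g_\eps$ for the standard mollification of $g$ at scale $\eps\in(0,1)$. The constant $C$ may change from line to line; $A\lesssim B$ means $A\leq CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\section{Preliminaries}

Put $m:=\tr a$ and $\alpha:=a/m$, with $\alpha:=I/2$ where $m=0$. Most of the work concerns the normalized equation
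\begin{align}\label{NS}
\dif Y_t=\sqrt{2\alpha(Y_t)}\,\dif W_t,\qquad\tr\alpha\equiv1 .
\end{align}
Note that $\det\alpha\geq1/(4K)$. For a solution with initial law $\nu$ and for $\beta>0$, the \emph{Green measure} is
$$
G(E):=\bE\int_0^\infty\e^{-\beta t}\1_E(Y_t)\dif t .
$$
It is absolutely continuous exactly when $Y$ is regular, and then we also write $G$ for its density. By It\^o's formula,
\begin{align}\label{FP}
\p_i\p_j(\alpha^{ij}G)=\beta G-\nu .
\end{align}
The right hand side has total variation at most $2$.

\begin{lemma}\label{LeDet}
Let $M$ be a smooth field of nonnegative symmetric matrices and $\zeta:=\p_i\p_jM^{ij}$. For every disc $D$ of radius $r$,
$$
\int_D\det M\leq C\Big(\frac1r\int_{2D}\tr M+r\int_{2D}|\zeta|\Big)^2,
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $h$ be smooth and positive on $\overline{2D}$. By \cite[Theorem 1.1]{CNS} there is a convex $\psi\in C^\infty(\overline{2D})$ with $\det\nabla^2\psi=h^2$ in $2D$ and $\psi=0$ on the boundary. Aleksandrov's estimate \cite[Lemma 9.2]{GT} gives $|\psi|\lesssim r\|h\|_{L^2(2D)}$. By convexity, $|\nabla\psi|\lesssim\|h\|_{L^2(2D)}$ on $\frac32D$.

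Take $\eta\in C_c^\infty(\frac32D;[0,1])$ with $\eta=1$ on $D$ and $|\nabla^k\eta|\lesssim r^{-k}$ for $k=1,2$. Since $M:\nabla^2\psi\geq2h\sqrt{\det M}$,
\begin{align*}
2\int_Dh\sqrt{\det M}&\leq\int\eta\,M:\nabla^2\psi
=\int\zeta\eta\psi-\int\big(2\nabla\eta\cdot M\nabla\psi+\psi\,M:\nabla^2\eta\big)\\
&\lesssim\|h\|_{L^2(2D)}\Big(r\int_{2D}|\zeta|+\frac1r\int_{2D}\tr M\Big).
\end{align*}
Taking the supremum over $h$ proves the lemma.
\end{proof}

This contains the planar case of Krylov's estimate, which we record in the form we need.

\begin{lemma}\label{LeKr}
For every solution of \eqref{NS}, the measure $\sqrt{\det\alpha}\,G$ has a density in $L^2_{loc}$. If $\alpha$ is everywhere invertible, then for every Borel $g\geq0$,
\begin{align}\label{Kry}
\int g\,\dif G\leq C_\beta\sup_z\|g\sqrt K\|_{L^2(D_1(z))},
\end{align}
where $C_\beta$ depends only on $\beta$. Moreover, a solution of \eqref{SDE} spends no time in any null subset of $\{\det a>0\}$.
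\end{lemma}

\begin{proof}
Let $G$ be any finite nonnegative measure for which $\zeta:=\p_i\p_j(\alpha^{ij}G)$ is a finite measure. The function $\sqrt{\det}$ is concave and $1$-homogeneous on nonnegative matrices, so $(\sqrt{\det\alpha}\,G)_\eps\leq\sqrt{\det(\alpha G)_\eps}$. Applying Lemma \ref{LeDet} and letting $\eps\to0$, we get
$$
\|\sqrt{\det\alpha}\,G\|_{L^2(D_1(z))}\lesssim(G+|\zeta|)(D_3(z)).
$$
For the Green measure this is the first assertion. Summing over $z\in\mZ^2$ and using $\det\alpha\geq1/(4K)$ gives \eqref{Kry}.

For the last assertion let $\tau\leq\infty$ be the time at which $\int_0^tm(X_r)\dif r$ reaches $n$, and take $G(E):=\bE\int_0^\tau(m\1_E)(X_t)\dif t$. Then $G(\mR^2)\leq n$, and $\zeta$ is the difference of the laws of $X_\tau$ and $X_0$. Hence $G$ does not charge null subsets of $\{\det a>0\}$. Now let $n\to\infty$.
\end{proof}

\section{A comparison principle for Green functions}

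All our uniqueness results come from the following criterion.

\begin{proposition}\label{Comp}
Let $G,G'$ be the Green densities of two regular solutions of \eqref{NS} with the same $\nu$ and $\beta$. If
\begin{align}\label{NC}
\liminf_{s\to0}\frac{F_R(G;s)\,F_R(G';s)}s=0\quad\text{for every }R>0,
\end{align}
then $G=G'$.
\end{proposition}

Throughout this section we write
$$
M:=\alpha G,\qquad M':=\alpha G',\qquad Q:=M-M',\qquad g:=\tr Q=G-G'.
$$

\subsection{An energy inequality}

\begin{lemma}\label{LeEn}
With the unitary Fourier transform,
$$
\beta\int\frac{|\widehat{g_\eps}(\xi)|^2}{|\xi|^2}\dif\xi\leq\int(\det Q_\eps)^-\dif x .
$$
\end{lemma}

\begin{proof}
We have $Q_\eps\in L^1\cap L^\infty$ and $2\det Q_\eps=(\tr Q_\eps)^2-|Q_\eps|^2$. For $\xi\neq0$ let $q_{ij}(\xi)$ be the entries of $\widehat{Q_\eps}(\xi)$ in an orthonormal frame whose first vector is $\xi/|\xi|$. Plancherel's theorem gives
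$$
\int\det Q_\eps\,\dif x=\int\big({\rm Re}(q_{11}\overline{q_{22}})-|q_{12}|^2\big)\dif\xi .
$$
By \eqref{FP}, $\p_i\p_jQ_\eps^{ij}=\beta g_\eps$. Therefore
$$
q_{11}=-\beta|\xi|^{-2}\widehat{g_\eps},\qquad q_{22}=\widehat{g_\eps}-q_{11}=(1+\beta|\xi|^{-2})\widehat{g_\eps},
$$
and the last integrand is at most $-\beta|\xi|^{-2}|\widehat{g_\eps}|^2$.
\end{proof}

\subsection{Exclusion of concentration}

\begin{lemma}\label{LeNC}
Under \eqref{NC}, $\lim_{\eps\to0}\int(\det Q_\eps)^-\dif x=0$.
\end{lemma}

\begin{proof}
For $\theta>0$ put $J:=\det(\theta M_\eps+\theta^{-1}M'_\eps)$. Expanding both determinants, we find
\begin{align}\label{Mix}
(\det Q_\eps)^-\leq\cof M_\eps:M'_\eps\leq J .
\end{align}

\emph{(Step 1: the tail.)} Take $\theta=1$, cover $D_R^c$ by unit discs with bounded overlap, and apply Lemma \ref{LeDet} and \eqref{FP} to each. This yields
$$
\int_{D_R^c}(\det Q_\eps)^-\leq C_\beta\big((G+G'+\nu)(D_{R-5}^c)\big)^2,
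$$
which tends to $0$ as $R\to\infty$, uniformly in $\eps$. So it suffices to consider the integral over $D_R$, with $R$ so large that neither $G$ nor $G'$ vanishes a.e.\ in $D_R$.

\emph{(Step 2: choice of a level.)} Fix $s\in(0,\frac1{100})$ and abbreviate $F:=F_{R+2}(G;s)$ and $F':=F_{R+2}(G';s)$. By concavity, $F,F'\geq cs$ with $c>0$ independent of $s$. Choose
$$
\theta:=\sqrt{F'/F},\qquad f:=\theta G_\eps+\theta^{-1}G'_\eps,\qquad t:=4\sqrt{FF'}/s .
$$
If $E\subset D_{R+1}$ and $|E|\leq s$, then $\int_Ef\leq\theta F+\theta^{-1}F'=ts/2$. A set of larger measure contains a subset of measure $s$ on which the mean of $f$ is at least as large. Hence
\begin{align}\label{Av}
\frac1{|E|}\int_Ef\leq\frac t2\quad\text{for all }E\subset D_{R+1}\text{ with }|E|\geq s .
\end{align}

\emph{(Step 3: the set $\{f>t\}$.)} Let $x\in D_R$ and $f(x)>t$. By continuity and \eqref{Av}, there is a largest radius $r$ with $\pi r^2<s$ for which the mean of $f$ over $D_r(x)$ equals $t$. The mean over $D_{10r}(x)$ is at most $t$: this follows from the maximality of $r$ if $|D_{10r}|<s$, and from \eqref{Av} otherwise.

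By Vitali's lemma, some disjoint family $(D^l)$ of these discs has the property that the discs $5D^l$ cover $D_R\cap\{f>t\}$. The mean of $f$ over $\bigcup_lD^l$ equals $t$, so \eqref{Av} forces $\sum_l|D^l|<s$.

The matrix $\theta M_\eps+\theta^{-1}M'_\eps$ has trace $f$, and its double divergence has $L^1$-norm at most $2(\theta+\theta^{-1})$. Lemma \ref{LeDet} on each $5D^l$ gives
\begin{align}\label{Hi}
\int_{D_R\cap\{f>t\}}J\lesssim\sum_l|D^l|\,\big(t^2+\theta^2+\theta^{-2}\big)\lesssim\frac{FF'}s+\frac{F+F'}c .
\end{align}

\emph{(Step 4: the set $\{f\leq t\}$.)} On this set $(\det Q_\eps)^-\leq J\leq t^2$, and $t$ does not depend on $\eps$. Moreover $\det Q_\eps\to g^2\det\alpha\geq0$ a.e. By dominated convergence, the integral of $(\det Q_\eps)^-$ over $D_R\cap\{f\leq t\}$ tends to $0$.

Together with \eqref{Mix} and \eqref{Hi} this shows that
$$
\limsup_{\eps\to0}\int_{D_R}(\det Q_\eps)^-\lesssim\frac{FF'}s+\frac{F+F'}c .
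$$
Since $G$ and $G'$ are integrable, $F+F'\to0$ as $s\to0$. By \eqref{NC}, the right hand side tends to $0$ along a sequence $s\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Comp}]
Lemmas \ref{LeEn} and \ref{LeNC} and Fatou's lemma give $\widehat g=0$.
\end{proof}

\section{Uniqueness in law}

By Lemma \ref{LeRed} in the appendix, in each case it is enough to check two properties of the normalized equation \eqref{NS}:
\begin{enumerate}
\item[{\bf (C1)}] For each absolutely continuous initial law there is a regular solution.
\item[{\bf (C2)}] For all large $\beta$, the Green measure of a regular solution is determined by its initial law.
\end{enumerate}

\subsection{Proof of Theorem \ref{ThC}(i)}

Property {\bf (C1)} is contained in Lemma \ref{LeSt}. For {\bf (C2)}, let $G,G'$ be as in Proposition \ref{Comp}. Fix $R\geq1$ and put
$$
\omega(s):=F_R(K;s),\qquad F(s):=F_R(G+G';s).
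$$
It suffices to show that $\liminf_{s\to0}F(s)^2/s=0$.

By Lemma \ref{LeKr}, $h:=(G+G')/K$ belongs to $L^2(D_R,K\dif x)$. Let $h^*$ be its decreasing rearrangement with respect to the measure $K\dif x$, and let $h^{**}(y):=y^{-1}\int_0^yh^*$. A set $E\subset D_R$ with $|E|\leq s$ has $K\dif x$-measure at most $\omega(s)$. Hence $F(s)\leq\omega(s)h^{**}(\omega(s))$, and Hardy's inequality gives
\begin{align}\label{Har}
\int_0^1\frac{F(s)^2}{\omega(s)^2}\,\dif\omega(s)\leq\int_0^\infty(h^{**})^2\leq4\int_{D_R}h^2K<\infty .
\end{align}
On the other hand, integration by parts and \eqref{Osg} show that for every $s_0\in(0,1]$,
$$
\int_\delta^{s_0}\frac{s}{\omega(s)^2}\,\dif\omega(s)\geq\int_\delta^{s_0}\frac{\dif s}{\omega(s)}-\frac{s_0}{\omega(s_0)}\to\infty\quad\text{as }\delta\to0 .
$$
So a bound $F(s)^2\geq cs$ near $0$ would contradict \eqref{Har}.\qed

\subsection{A continuous resolvent}

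Assume {\bf (H)} and $m>0$ a.e. Define
$$
a_n:=a_{1/n}+\tfrac1nI,\qquad m_n:=\tr a_n,\qquad\alpha_n:=a_n/m_n ,
$$
where $a_{1/n}$ is the mollification of $a$ and $n\geq2$. Then $\p_i\p_ja_n^{ij}\leq\kappa m_n$, $m_n\to m$ in $L^1_{loc}$, and $\alpha_n\to\alpha$ a.e. Since $\alpha_n$ is bounded, smooth and positive definite, \eqref{NS} with coefficient $\alpha_n$ has a unique strong solution $Y^n$. For $\beta>\kappa$ and $0\leq f\in C_c^\infty(\mR^2)$ let
$$
u_n(x):=\bE_x\int_0^\infty\e^{-\beta t}f(Y^n_t)\dif t .
$$

\begin{lemma}\label{LeRes}
The functions $u_n$ are uniformly bounded and equicontinuous, and
\begin{align}\label{Dual}
\int m_nu_n\leq(\beta-\kappa)^{-1}\int m_nf .
\end{align}
\end{lemma}

\begin{proof}
Let $D_R$ contain the support of $f$, and let $u\in C^\infty(\overline{D_R})$ solve
$$
\beta u-\alpha_n:\nabla^2u=f\ \text{ in }D_R,\qquad u=0\ \text{ on }\p D_R .
$$
Then $0\leq\beta u\leq\|f\|_\infty$, and $u$ increases to $u_n$ as $R\to\infty$. It is enough to prove the estimates for $u$, uniformly in $R$ and $n$.

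The outer normal derivative $\p_{\bf n}u$ is nonpositive. Hence Green's formula gives
$$
\int_{D_R}a_n:\nabla^2u\leq\int_{D_R}u\,\p_i\p_ja_n^{ij}\leq\kappa\int_{D_R}m_nu .
$$
Multiplying the equation by $m_n$ and integrating, we obtain \eqref{Dual}.

By the Cayley--Hamilton theorem and $\tr\alpha_n=1$,
$$
(\alpha_n:\nabla^2u)\,\Delta u=\alpha_n:(\nabla^2u)^2+\det\nabla^2u\geq\det\nabla^2u .
$$
Also $\int_{D_R}\det\nabla^2u=\frac1{2R}\int_{\p D_R}(\p_{\bf n}u)^2\geq0$. Thus $\int(\beta u-f)\Delta u\geq0$, and an integration by parts gives $\beta\|\nabla u\|_2\leq\|\nabla f\|_2$.

Let $\delta\in(0,1)$ and $D_1(z)\subset D_R$. Since
$$
\int_\delta^{\sqrt\delta}\Big(\osc_{\p D_r(z)}u\Big)^2\frac{\dif r}r\leq2\pi\|\nabla u\|_2^2,
$$
there is $r\in(\delta,\sqrt\delta)$ with $\osc_{\p D_r(z)}u\lesssim\beta^{-1}\|\nabla f\|_2|\log\delta|^{-1/2}$. We have $|\alpha_n:\nabla^2u|\leq\|f\|_\infty$ and $\alpha_n:\nabla^2|x-z|^2=2$. The maximum principle, applied to $u\pm\frac12\|f\|_\infty|x-z|^2$ in $D_r(z)$, therefore yields
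$$
\osc_{D_\delta(z)}u\lesssim\beta^{-1}\|\nabla f\|_2|\log\delta|^{-1/2}+\|f\|_\infty\delta .\qedhere
$$
\end{proof}

\subsection{Proof of Theorems \ref{ThA}(i) and \ref{ThB}}

Fix $\beta>\kappa$ and $0\leq f\in C_c^\infty$. By Lemma \ref{LeRes} we may pass to a subsequence along which $u_n\to u$ locally uniformly, with $u$ bounded and continuous. We shall prove that every regular solution $Y'$ of \eqref{NS}, with any initial law $\nu$, satisfies
\begin{align}\label{Rep}
\bE\int_0^\infty\e^{-\beta t}f(Y'_t)\dif t=\int u\,\dif\nu .
\end{align}
This implies {\bf (C2)}. Property {\bf (C1)} will be obtained on the way.

\emph{(Step 1: a reference solution.)} Suppose that $\nu=hm\,\dif x$ with $h$ bounded and compactly supported. Start $Y^n$ from the probability measure $\nu_n:=c_nhm_n\dif x$. Here $c_n\to1$, and $\nu_n\to\nu$ in total variation. Inequality \eqref{Dual} is valid for every nonnegative test function, so the Green densities satisfy $G_n\leq Cm_n$. They are thus locally uniformly integrable. By Lemma \ref{LeSt}, a further subsequence converges to a regular solution with initial law $\nu$ whose Green density satisfies
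$$
G\leq Cm,\qquad\int fG=\int u\,\dif\nu .
$$

\emph{(Step 2: comparison.)} Let $G'$ be the Green density of any regular solution with the same $\nu$. In the case of Theorem \ref{ThB}, $m$ is locally bounded. Then $F_R(G;s)\lesssim s$ and $F_R(G';s)\to0$, so \eqref{NC} holds.

In the case of Theorem \ref{ThA}(i), H\"older's inequality gives
$$
F_R(G;s)\lesssim s^{1-\frac1{p_1}} .
$$
Next, $K\in L^p_{loc}$ with $\frac1p:=\frac1{p_0}+\frac1{p_1}\leq1$, and $G'\leq2\sqrt K\sqrt{\det\alpha}\,G'$. For $E\subset D_R$ we get
$$
\int_EG'\leq2\|\sqrt{\det\alpha}\,G'\|_{L^2(E)}\,\|K\|^{1/2}_{L^p(D_R)}\,|E|^{\frac12-\frac1{2p}} .
$$
By Lemma \ref{LeKr}, the $L^2(E)$-norm tends to $0$ uniformly as $|E|\to0$. Hence
$$
\frac{F_R(G;s)F_R(G';s)}s=o\Big(s^{\frac12(1-\frac1{p_0}-\frac3{p_1})}\Big),
$$
and \eqref{NC} follows from \eqref{PP}. In both cases Proposition \ref{Comp} gives $G'=G$, which proves \eqref{Rep} for this $\nu$.

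\emph{(Step 3: general initial laws.)} Let $\nu$ be absolutely continuous. Since $m>0$ a.e., the plane can be split into countably many bounded Borel sets on each of which $\dif\nu/(m\,\dif x)$ is essentially bounded. Mixing the solutions of Step 1 gives {\bf (C1)}. Conditioning on the set which contains $Y'_0$ gives \eqref{Rep}.

Finally let $\nu$ be arbitrary, and let $\tau$ be uniform on $(0,\delta)$ and independent of $Y'$. The process $Y'_{\tau+\cdot}$ is a regular solution, and its initial law is absolutely continuous because $Y'$ is regular. Therefore
$$
\bE\int_0^\infty\e^{-\beta t}f(Y'_{\tau+t})\dif t=\bE\,u(Y'_\tau).
$$
Since $u$ is bounded and continuous, letting $\delta\to0$ gives \eqref{Rep}.\qed

\subsection{Proof of Corollary \ref{Cor}}

Let $\tau_n$ be the minimum of $n$ and the first time at which $\int_0^t|\sigma^{-1}b|^2(X_r)\dif r$ reaches $n$. Put
$$
Z_n:=\exp\Big(\tfrac12\int_0^{\tau_n}(a^{-1}b)(X_r)\cdot\dif X_r-\tfrac14\int_0^{\tau_n}|\sigma^{-1}b|^2(X_r)\dif r\Big).
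$$
By Girsanov's theorem, $\bP_n:=Z_n^{-1}\bP$ is a probability measure under which $X$ is a regular solution of \eqref{SDE} up to time $\tau_n$. As $K\in L^1_{loc}$, equation \eqref{NS} has a regular solution for every initial law (Lemma \ref{LeSt}). So Step 2 in the proof of Lemma \ref{LeRed} applies with $\tau=\tau_n$. Since $\tau_n$ is computed from the path up to that time, the $\bP_n$-law of $X_{\cdot\wedge\tau_n}$ is determined by the initial law. The density $Z_n$ is a functional of this stopped path, so its $\bP$-law is determined too. It remains to note that $\tau_n\uparrow\infty$ a.s.\qed

\section{Failure of uniqueness}

\subsection{Pairs of staircases}

Let $\theta_n,\epsilon_n\in(0,1)$, $n\geq0$, be given. Put $i_n:=2$ for even $n$ and $i_n:=1$ for odd $n$, and let $j_n$ be the other index. Starting from $A_0:=I$ and $B_0:=\diag(1,2)$, we define diagonal matrices recursively.

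The matrices $A_{n+1}$ and $T_n$ are obtained from $A_n$ by multiplying its $i_n$-th diagonal entry by $(1-\epsilon_n)/\theta_n$ and by $\epsilon_n/(1-\theta_n)$, respectively. With $r_n:=B_n^{j_nj_n}/A_n^{j_nj_n}$, the matrix $B_{n+1}$ is defined by the second of the identities
\begin{align}\label{Split}
A_n=\theta_nA_{n+1}+(1-\theta_n)T_n,\qquad B_n=\theta_nB_{n+1}+(1-\theta_n)r_nT_n .
\end{align}
In both splittings only the $i_n$-th entry changes, and the terminal values $T_n$ and $r_nT_n$ are proportional.

Write $B_n=\diag(y_n,z_n)A_n$. For even $n$, \eqref{Split} says that $y_{n+1}=y_n$ and $z_n=(1-\epsilon_n)z_{n+1}+\epsilon_ny_n$. For odd $n$ the roles of $y$ and $z$ are exchanged. Consequently
$$
d_n:=z_n-y_n=\prod_{l<n}(1-\epsilon_l)^{-1},\qquad y_{n+1}=y_n-\epsilon_nd_{n+1}\ \text{ for odd }n .
$$
We assume:
\begin{enumerate}
\item[{\bf (S1)}] $\sum_{n\text{ odd}}\epsilon_nd_{n+1}\leq\frac12$.
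\end{enumerate}
Then $y_n\in[\frac12,1]$ and $z_n\asymp d_n$, so all $B_n$ are positive definite and $r_n>0$. Let $v_n:=\theta_0\cdots\theta_{n-1}$, and let $k_n$ be the largest ellipticity ratio among $A_n$, $A_{n+1}$, $B_n$ and $T_n$. We also assume:
\begin{enumerate}
\item[{\bf (S2)}] $\sum_nv_n\big(k_n+|A_{n+1}|+|T_n|\big)<\infty$, and $A_n\geq cI$ for some $c>0$ and all $n$.
\end{enumerate}

\begin{proposition}\label{Real}
Under {\bf (S1)} and {\bf (S2)} there are closed sets $\mT^2=E_0\supset E_1\supset\cdots$ with $|E_n|\leq v_n$, and an everywhere positive definite field $a\in L^1(\mT^2)$, with the following properties.
\begin{enumerate}[(i)]
\item $\p_ia^{ij}=0$, and $a$ is smooth outside the null set $E_\infty:=\bigcap_nE_n$.
\item At each point of $E_n\setminus E_{n+1}$ we have $\frac12P\leq a\leq2P$ for some matrix $P$ on the segment $[T_n,A_{n+1}]$.
\item Regard $a$ as a periodic field on $\mR^2$ and let $\sigma:=\sqrt a$. From every starting point, each of the equations \eqref{SDE} and \eqref{NS} has two solutions with different laws.
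\end{enumerate}
\end{proposition}

\subsection{One step of homogenization}

Fix $f(x):=\e^{2\pi{\rm i}x_2}$. For a Borel field $S$ of symmetric matrices on $\mT^2$ with $\Lambda^{-1}I\leq S\leq\Lambda I$, let $u[S]\in W^{2,2}(\mT^2)$ be the solution of
\begin{align}\label{Ell}
S:\nabla^2u=(\tr S)(u-f).
\end{align}
We recall why it exists and is unique, with norm bounded in terms of $\Lambda$. Write $S/\tr S=\frac12I+S^\circ$, so that $\sqrt2|S^\circ|\leq\vartheta$ for some $\vartheta=\vartheta(\Lambda)<1$. The trace free part of $\nabla^2u$ has $L^2$-norm $\|\Delta u\|_2/\sqrt2$. Hence $\|S^\circ:\nabla^2u\|_2\leq\vartheta\|(1-\frac12\Delta)u\|_2$, and \eqref{Ell} is solved by a Neumann series.

Apply It\^o's formula to mollifications of $u[S]$ and pass to the limit by \eqref{Kry}. This shows that
\begin{align}\label{FK}
u[S](x)=\bE\int_0^\infty\e^{-t}f(Y_t)\dif t
\end{align}
for any solution $Y$ of \eqref{NS} with coefficient $S/\tr S$ started at $x$.

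\begin{lemma}\label{LeHom}
Let $S$ and $S_l$ be as above, with a common $\Lambda$. Let $E\subset\mT^2$ be Borel, let $g$ be a bounded $1$-periodic function with mean zero, and let $H$ be a constant multiple of $e_2\otimes e_2$. If the integers $N_l$ tend to infinity and
$$
S_l-S-\1_E\,g(N_lx_1)H\to0\quad\text{in }L^1(\mT^2),
$$
then $u[S_l]\to u[S]$ uniformly. The same is true with the two coordinates exchanged.
\end{lemma}

\begin{proof}
Along a subsequence, $u_l:=u[S_l]$ converges to some $u$ weakly in $W^{2,2}$ and uniformly. For smooth $\varphi$,
$$
\int\varphi\,g(N_lx_1)\,\p_2^2u_l=\int(\p_2^2\varphi)\,g(N_lx_1)\,u_l\to0 .
$$
So $g(N_lx_1)\p_2^2u_l\to0$ weakly in $L^2$, and this remains true after multiplication by $\1_E$. The remainder in the hypothesis is bounded, hence tends to $0$ in $L^2$. It follows that $S_l:\nabla^2u_l\to S:\nabla^2u$ in distributions. Also $\tr S_l\to\tr S$ weakly in $L^2$. Thus $u$ solves \eqref{Ell}, and $u=u[S]$.
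\end{proof}

\subsection{Proof of Proposition \ref{Real}}

We have $u[A_0]=f/(1+2\pi^2)$ and $u[B_0]=f/(1+\frac83\pi^2)$. Hence $|u[A_0]-u[B_0]|$ is a positive constant, which we call $3\rho$.

\emph{(Step 1: induction.)} We construct uniformly elliptic fields $a_n,\tilde a_n$ and finite unions $E_n$ of closed rectangles with $|E_n|\leq v_n$, such that
\begin{itemize}
\item $a_n$ is smooth and divergence free;
\item $a_n=A_n$ and $\tilde a_n=B_n$ on $E_n$;
\item outside $E_n$, $\tilde a_n$ is a positive scalar multiple of $a_n$.
\end{itemize}
Start with $a_0=A_0$ and $\tilde a_0=B_0$. We describe the step from $n$ to $n+1$ when $i_n=2$; the other case is symmetric.

Write $\theta:=\theta_n$. The matrices $H:=A_{n+1}-T_n=h\,e_2\otimes e_2$ and $\tilde H:=B_{n+1}-r_nT_n$ are multiples of $e_2\otimes e_2$. Let $g$ be $1$-periodic, equal to $1-\theta$ on $[0,\theta]$ and to $-\theta$ on $(\theta,1)$. By \eqref{Split}, the pair $(A_n+gH,\,B_n+g\tilde H)$ takes the two values $(A_{n+1},B_{n+1})$ and $(T_n,r_nT_n)$.

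For small $\delta>0$ let $w$ be a periodic function with $w''=g_\delta$. Choose a finite union $E'$ of closed rectangles in the interior of $E_n$ with $|E_n\setminus E'|\leq\delta$. Choose a smooth $\chi:\mT^2\to[0,1]$, supported in the interior of $E_n$ and equal to $1$ near $E'$. For a large integer $N$ define
\begin{align*}
a_{n+1}&:=a_n+h\cof\nabla^2\big(N^{-2}\chi\,w(Nx_1)\big)=a_n+\chi\,g_\delta(Nx_1)H+O(N^{-1}),\\
E_{n+1}&:=E'\cap\{Nx_1\in[\delta,\theta-\delta]+\mZ\}.
\end{align*}
The error term vanishes on $E'$ and outside $E_n$. The cofactor matrix of a Hessian is divergence free, and $a_{n+1}=A_{n+1}$ on $E_{n+1}$. For large $N$ we have $|E_{n+1}|\leq\theta v_n$. Since $\chi g_\delta\in[-\theta,1-\theta]$, for large $N$ the bounds in (ii) also hold for $a_{n+1}$ throughout $E_n$. Now put
$$
\tilde a_{n+1}:=\tilde a_n\ \text{ off }E_n,\qquad
\tilde a_{n+1}:=r_na_{n+1}\ \text{ on }E_n\setminus E_{n+1},\qquad
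\tilde a_{n+1}:=B_{n+1}\ \text{ on }E_{n+1}.
$$

Both new fields are uniformly elliptic, with constants independent of $\delta$ and of all large $N$. Outside a set of measure $O(\delta)$ they coincide with
$$
a_n+\1_{E_n}g(Nx_1)H\qquad\text{and}\qquad\tilde a_n+\1_{E_n}g(Nx_1)\tilde H,
$$
respectively. So Lemma \ref{LeHom} applies along a sequence on which $\delta\to0$ and $N\to\infty$ fast enough. We can therefore fix $\delta$ and $N$ such that
\begin{align}\label{Close}
\|u[a_{n+1}]-u[a_n]\|_\infty+\|u[\tilde a_{n+1}]-u[\tilde a_n]\|_\infty\leq2^{-n-1}\rho .
\end{align}

\emph{(Step 2: the coefficient.)} Let $a:=a_n$ outside $E_n$, which is a consistent definition, and $a:=I$ on $E_\infty$. Then (ii) holds. By {\bf (S2)}, $E_\infty$ is a null set and
$$
\|a-a_n\|_1\lesssim\sum_{l\geq n}v_l\big(|A_{l+1}|+|T_l|\big)\to0 .
$$
This gives (i).

\emph{(Step 3: two solutions of \eqref{NS}.)} Both $a_n/\tr a_n$ and $\tilde a_n/\tr\tilde a_n$ equal $\alpha=a/\tr a$ outside $E_n$, so they converge to $\alpha$ a.e. The ellipticity ratio of a matrix on $[T_l,A_{l+1}]$ is at most $k_l$. Hence the ratios of all the fields $a_n$, $\tilde a_n$ and $a$ are bounded a.e.\ by $4\sum_lk_l\1_{E_l}$, which is integrable on $\mT^2$ by {\bf (S2)}.

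Fix $x$, and take solutions from $x$ for the two normalized sequences; they exist by \cite{Kr69}. By \eqref{Kry} their Green densities are locally uniformly integrable. Lemma \ref{LeSt} gives limits $Y$ and $\tilde Y$ which both solve \eqref{NS} with the coefficient $\alpha$. By \eqref{FK} and \eqref{Close},
$$
\Big|\bE\int_0^\infty\e^{-t}f(Y_t)\dif t-\bE\int_0^\infty\e^{-t}f(\tilde Y_t)\dif t\Big|\geq2\rho ,
$$
so their laws are different.

\emph{(Step 4: two solutions of \eqref{SDE}.)} The matrices $T_n$ and $A_{n+1}$ share an entry with $A_n$, so $m=\tr a$ is bounded below by {\bf (S2)} and (ii). Thus $\Gamma_s:=\int_0^s\dif r/m(Y_r)$ is finite, continuous and strictly increasing.

The estimate \eqref{Kry} is uniform in the initial law, and $K\in L^1(\mT^2)$. So for $L$ large and every integer $l\geq0$,
$$
\bE\Big(\int_l^{l+1}\1_{\{m\leq L\}}(Y_r)\dif r\,\Big|\,\mathcal F_l\Big)\geq\tfrac12 ,
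$$
where $(\mathcal F_t)$ is the filtration of $Y$. By the conditional Borel--Cantelli lemma, $\Gamma_\infty=\infty$ a.s.

Hence $X_t:=Y_{\Gamma^{-1}(t)}$ is a global weak solution of \eqref{SDE}. The same applies to $\tilde Y$. The two resulting laws are different, because $Y$ is recovered from $X$ by the inverse time change.\qed

\subsection{Proof of Theorem \ref{ThA}(ii)}

Since \eqref{PP} fails, $p_1<\infty$, and there is $\gamma\in(0,\frac12)$ with
\begin{align}\label{Gam}
\gamma<\tfrac1{p_1},\qquad1-3\gamma<\tfrac1{p_0}.
\end{align}
Let $q:=2^{2\gamma-1}<1$, and for $l\geq0$ choose
$$
\theta_{2l}:=2^{\gamma-1},\quad\epsilon_{2l}:=1-q,\qquad
\theta_{2l+1}:=2^{-\gamma},\quad\epsilon_{2l+1}:=\frac{q^{l+1}}{10(l+1)^2}.
$$
Then $\sum_l\epsilon_{2l+1}\leq\pi^2/60<\frac16$. So $q^{-l-1}\leq d_{2l+2}\leq\frac65q^{-l-1}$, and the sum in {\bf (S1)} is at most $\frac15$.

Even steps multiply $A^{22}_n$ by $2^\gamma$, and odd steps multiply $A_n^{11}$ by $2^\gamma(1-\epsilon_n)$. For $n\in\{2l,2l+1\}$ we therefore have $v_n\asymp2^{-l}$ and, entry by entry,
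\begin{gather*}
A_n\asymp T_{2l}\asymp2^{\gamma l}I,\qquad B_n\asymp\diag\big(2^{\gamma l},2^{(1-\gamma)l}\big),\\
T_{2l+1}\asymp\diag\big((l+1)^{-2}2^{-(1-3\gamma)l},\,2^{\gamma l}\big).
\end{gather*}
Thus $k_n\lesssim(l+1)^22^{(1-2\gamma)l}$, and {\bf (S2)} holds.

Let $a$ be given by Proposition \ref{Real}. On $E_n\setminus E_{n+1}$, a set of measure $\lesssim2^{-l}$, we have
$$
\mu\lesssim2^{\gamma l},\qquad\lambda^{-1}\lesssim(l+1)^22^{(1-3\gamma)l}.
$$
By \eqref{Gam}, $\mu\in L^{p_1}(\mT^2)$ and $\lambda^{-1}\in L^{p_0}(\mT^2)$. This includes $p_0=\infty$, where $1-3\gamma<0$.\qed

\subsection{Proof of Theorem \ref{ThC}(ii)}

By concavity, the numbers $\omega_j:=2^j\omega(2^{-j})$ are nondecreasing. The assumption on $\omega$ gives $\sum_j\omega_j^{-1}<\infty$. We regularize this sequence by
$$
\ell_n:=\min_{0\leq j\leq n}2^{(n-j)/2}\omega_j .
$$
Then $\ell_n\leq\omega_n$ and $\ell_n\leq\ell_{n+1}\leq\sqrt2\,\ell_n$. Moreover
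$$
\sum_n\ell_n^{-1}\leq\sum_n\sum_{j\leq n}2^{-(n-j)/2}\omega_j^{-1}<\infty .
$$
Choose $\theta_n:=\frac12$ and $\epsilon_n:=c/\ell_n$, with $c>0$ so small that $\sum_n\epsilon_n\leq\frac1{10}$. Then $1\leq d_n\leq\frac{10}9$, so {\bf (S1)} holds. Furthermore $A_n\asymp B_n\asymp2^{n/2}I$, $|T_n|\lesssim2^{n/2}$ and $k_n\lesssim\ell_n\lesssim2^{n/2}$, so {\bf (S2)} holds.

For the field of Proposition \ref{Real} we have $K\lesssim\ell_n$ on $E_n\setminus E_{n+1}$. If $E\subset\mT^2$ and $|E|\leq s\in(2^{-n-1},2^{-n}]$, then
$$
\int_EK\lesssim2^{-n}\ell_n+\sum_{j\geq n}2^{-j}\ell_j\lesssim2^{-n}\ell_n\leq\omega(2^{-n})\leq2\omega(s).
$$
The normalized coefficient $\sqrt{a/\tr a}$ has all the required properties.\qed

\section{Examples}

\begin{example}
Let $\gamma>0$ and $\sigma(x)=\diag(|x_2|^\gamma,|x_1|^\gamma)$. Up to the factor $\sqrt2$, this is the system of \cite[Example 6.3]{Zh}. The matrix $a$ is locally bounded and divergence free, so Theorem \ref{ThB} applies.

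By Lemma \ref{LeKr}, a solution spends no time in null sets that avoid the axes. By the occupation times formula, $\int\1_{\{X^2_t=0\}}|X^1_t|^{2\gamma}\dif t=0$, and likewise with the indices exchanged. Hence the law is unique among all solutions which spend no time at the origin. The constant solution shows that this restriction is needed. For this particular matrix one could also decouple the coordinates by a time change; Theorem \ref{ThB} uses no such structure.

Now let $\gamma<\frac14$ and $b\in L^p_{loc}$ with $p>\frac2{1-4\gamma}$, as in \cite{Zh}. Choose $p_0<\frac1{2\gamma}$ with $\frac2p+\frac2{p_0}<1$. Then $K\in L^1_{loc}$, and $|\sigma^{-1}b|^2\in L^r_{loc}$ with $\frac1r=\frac2p+\frac1{p_0}<1-\frac1{p_0}$. So Corollary \ref{Cor} gives uniqueness among the solutions which locally obey the Krylov estimate of \cite[Theorem 4.2]{Zh}. This answers, for uniqueness in law, the question left open there.
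\end{example}

\begin{example}
Let $\phi$ be convex on $\mR^2$ and $a=\cof\nabla^2\phi$, so that the generator is the linearized Monge--Amp\`ere operator. This matrix is divergence free. By Theorem \ref{ThB}, uniqueness holds if $\phi\in C^{1,1}_{loc}$ and $\Delta\phi>0$ a.e. It also holds if $\phi\in W^{2,4}_{loc}$ and $\det\nabla^2\phi\geq c>0$. Indeed, in this case $\lambda^{-1}\leq\mu/c$, and \eqref{PP} is satisfied with $p_0=p_1=4$.
\end{example}

\begin{example}\label{Ex3}
If $\e^{\delta K}\in L^1_{loc}$ for some $\delta>0$, Jensen's inequality gives $F_R(K;s)\lesssim s\log\frac1s$ for small $s$, and \eqref{Osg} holds. The same is true if only $\exp(K/\log(\e+K))\in L^1_{loc}$, since then $F_R(K;s)\lesssim s\log\frac1s\log\log\frac1s$.

Conversely, take $\omega(s)\asymp s\log\frac1s\,(\log\log\frac1s)^2$ near $0$ in Theorem \ref{ThC}(ii). The decreasing rearrangement of $K$ on $D_R$ is at most $C_R\,\omega(s)/s$. So uniqueness fails for a bounded, everywhere invertible $\sigma$ with $\exp(K^\theta)\in L^1_{loc}$ for every $\theta<1$.
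\end{example}

\section{Appendix}

We identify weak solutions with solutions of the martingale problem. We use the standard facts on their conditioning and concatenation \cite[Section 6.1]{SV}.

\begin{lemma}\label{LeSt}
Let $\alpha_n$ be Borel fields of nonnegative matrices of trace one with $\alpha_n\to\alpha$ a.e. Let $Y^n$ solve \eqref{NS} with coefficient $\alpha_n$ and initial law $\nu_n$, where $\nu_n\to\nu$ weakly. Suppose that, for some $\beta>0$, the Green measures have densities $G_n$ which are uniformly integrable on every disc. Then a subsequence converges in law to a regular solution of \eqref{NS} with initial law $\nu$, and $G_n\to G$ weakly in $L^1_{loc}$.

In particular, if $K\in L^1_{loc}$, then \eqref{NS} has a regular solution for every initial law.
\end{lemma}

\begin{proof}
The coefficients are uniformly bounded, so the laws are tight. Let $Y$ be the limit of a subsequence. The Green measures converge weakly to that of $Y$. By the Dunford--Pettis theorem the limit has a density $G$, and the convergence is weak in $L^1_{loc}$.

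Let $\varphi\in C_c^\infty(D_R)$ and $\delta>0$. By uniform integrability and Lusin's theorem, there is a bounded continuous matrix field $S$ with
$$
\limsup_n\int_{D_R}|\alpha_n-S|\,G_n+\int_{D_R}|\alpha-S|\,G\leq\delta .
$$
So replacing $\alpha_n$ and $\alpha$ by $S$ in the martingale identities for $\varphi$, on a bounded time interval, costs $O(\delta)$. With $S$, the functionals involved are bounded and continuous on path space and pass to the limit. Letting $\delta\to0$ shows that $Y$ solves the martingale problem for $\alpha$.

For the last assertion take $\alpha_n:=(1-\frac1n)\alpha+\frac1{2n}I$. Solutions exist by \cite{Kr69}. The ellipticity ratio of $\alpha_n$ is at most $K$, so \eqref{Kry} gives the uniform integrability.
\end{proof}

\begin{lemma}\label{LeRed}
If $a\neq0$ a.e.\ and \eqref{NS} has the properties {\bf (C1)} and {\bf (C2)}, then uniqueness holds for \eqref{SDE}.
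\end{lemma}

\begin{proof}
\emph{(Step 1.)} We first treat \eqref{NS}, following \cite[Theorem 4.4.2]{EK}. By {\bf (C2)}, the uniqueness of Laplace transforms and the continuity of paths, two regular solutions with the same initial law have the same one dimensional distributions.

Suppose that their distributions at the times $t_1<\dots<t_k$ agree. Weight both laws by $\prod_l\varphi_l(Y_{t_l})$, where the $\varphi_l$ are bounded and positive, then normalize and shift time by $t_k$. The results are regular solutions with a common initial law. Hence the distributions at $t_1,\dots,t_k,t_{k+1}$ agree for every $t_{k+1}>t_k$. By induction, the two laws are equal.

\emph{(Step 2.)} Let $X$ be a regular solution of \eqref{SDE} up to a bounded stopping time $\tau$. Suppose that \eqref{NS} has a regular solution whose initial law is the law of $X_\tau$.

The clock $C_t:=\int_0^tm(X_r)\dif r$ is finite and continuous on $[0,\tau]$. It is strictly increasing, because $X$ spends no time in $\{m=0\}$. Thus $Y_s:=X_{C^{-1}(s)}$ solves \eqref{NS} on $[0,C_\tau]$ and spends no time in null sets. Disintegrate the other solution with respect to its starting point and attach it at time $C_\tau$.

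We obtain a regular solution $Y$ of \eqref{NS}, whose law is determined by that of $X_0$ in view of Step 1. Since $t=\int_0^{C_t}\dif s/m(Y_s)$ for $t\leq\tau$, the path of $X$ on $[0,\tau]$ is recovered from $Y$ by a fixed measurable rule.

\emph{(Step 3.)} Let $X$ be a regular solution of \eqref{SDE}. Take $\tau$ uniform on $[n,n+1]$ and independent of $X$, and add it to the initial $\sigma$-field. The law of $X_\tau$ is absolutely continuous, so by {\bf (C1)} Step 2 applies. It shows that the law of $X$ on $[0,n]$ is determined by the initial law, for every $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} Astala K., Faraco D. and Sz\'ekelyhidi L. Jr.: Convex integration and the $L^p$ theory of elliptic equations. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 1--50.

\bibitem{BR} Belaribi N. and Russo F.: Uniqueness for Fokker--Planck equations with measurable coefficients and applications to the fast diffusion equation. {\it Electron. J. Probab.} 17 (2012); arXiv:1111.6458.

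\bibitem{BS} Bella P. and Sch\"affner M.: Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. {\it Comm. Pure Appl. Math.} 74 (2021), 453--477.

\bibitem{CNS} Caffarelli L., Nirenberg L. and Spruck J.: The Dirichlet problem for nonlinear second-order elliptic equations I. Monge--Amp\`ere equation. {\it Comm. Pure Appl. Math.} 37 (1984), 369--402.

\bibitem{CJ} Champagnat N. and Jabin P.-E.: Strong solutions to stochastic differential equations with rough coefficients. {\it Ann. Probab.} 46 (2018), 1498--1541.

\bibitem{ES} Engelbert H.-J. and Schmidt W.: On solutions of one-dimensional stochastic differential equations without drift. {\it Z. Wahrsch. Verw. Gebiete} 68 (1985), 287--314.

\bibitem{EK} Ethier S. N. and Kurtz T. G.: {\it Markov processes: characterization and convergence.} Wiley, New York, 1986.

\bibitem{Fa} Faraco D.: Milton's conjecture on the regularity of solutions to isotropic equations. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 889--909.

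\bibitem{Fi} Figalli A.: Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. {\it J. Funct. Anal.} 254 (2008), 109--153.

\bibitem{GT} Gilbarg D. and Trudinger N. S.: {\it Elliptic partial differential equations of second order.} Second edition, Springer, Berlin, 1983.

\bibitem{IS} Iwaniec T. and Sbordone C.: On the integrability of the Jacobian under minimal hypotheses. {\it Arch. Rational Mech. Anal.} 119 (1992), 129--143.

\bibitem{KK} Kauhanen J., Koskela P., Mal\'y J., Onninen J. and Zhong X.: Mappings of finite distortion: sharp Orlicz-conditions. {\it Rev. Mat. Iberoamericana} 19 (2003), 857--872.

\bibitem{Kr69} Krylov N. V.: On It\^o's stochastic integral equations. {\it Theory Probab. Appl.} 14 (1969), 330--336.

\bibitem{LL} Le Bris C. and Lions P.-L.: Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients. {\it Comm. Partial Differential Equations} 33 (2008), 1272--1317.

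\bibitem{Na} Nadirashvili N.: Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 24 (1997), 537--549.

\bibitem{RS} Rozkosz A. and S{\l}omi\'nski L.: On existence and stability of weak solutions of multidimensional stochastic differential equations with measurable coefficients. {\it Stochastic Process. Appl.} 37 (1991), 187--197.

\bibitem{Sa} Safonov M. V.: Nonuniqueness for second-order elliptic equations with measurable coefficients. {\it SIAM J. Math. Anal.} 30 (1999), 879--895.

\bibitem{Se} Serre D.: Divergence-free positive symmetric tensors and fluid dynamics. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.

\bibitem{SV} Stroock D. W. and Varadhan S. R. S.: {\it Multidimensional diffusion processes.} Springer, Berlin, 1979.

\bibitem{Ta} Talenti G.: Equazioni lineari ellittiche in due variabili. {\it Matematiche (Catania)} 21 (1966), 339--376.

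\bibitem{Tr} Trudinger N. S.: On the regularity of generalized solutions of linear, non-uniformly elliptic equations. {\it Arch. Rational Mech. Anal.} 42 (1971), 50--62.

\bibitem{Zh} Zhang X.: Maximum principle for non-uniformly parabolic equations and applications. arXiv preprint, December 2020.

\end{thebibliography}
\end{document}
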